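\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{A short proof of the quasi-polynomiality of single connected leaky completed Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Wang and Yang that stable single connected $k$-leaky $(r+1)$-completed Hurwitz numbers are quasi-polynomial. We first obtain the Pochhammer factors from a Rodrigues formula for iterated commutators. We then write a connected number as a linear combination of matrix entries of one operator, and show that this combination vanishes at negative integers. The proof needs no residues, no inclusion--exclusion and no topological recursion.
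\end{abstract}

\section{Introduction}

Hurwitz numbers count branched covers of a curve. For single Hurwitz numbers of the projective line, the ELSV formula \cite{ELSV} shows that the count is an explicit combinatorial factor times a polynomial in the ramification orders. This property is called quasi-polynomiality. It was later proved without the ELSV formula in \cite{DKOSS}, and it was extended to completed cycles in \cite{KLPS}.

Leaky Hurwitz numbers arose in the work of Cavalieri, Markwig and Ranganathan \cite{CMR} on pluricanonical double ramification cycles. Their completed-cycle version is due to Accadia, Karev and Lewa\'nski \cite{AKL}. Wang and Yang \cite{WY} proved that the single connected numbers are quasi-polynomial, by a detailed analysis of a recursively defined family of polynomials. Hahn and Kramer \cite[Section 8]{HK} then gave another approach, formulated with a different prefactor and allowing orbifold ramification. It combines the general theory of topological recursion with their theorem that leaky Hurwitz numbers satisfy the recursion, whose proof passes through four $x$--$y$ swaps and three symplectic dualities.

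In this paper we derive the theorem of Wang and Yang from the commutation relations of the semi-infinite wedge space and elementary facts about polynomials. Fix positive integers $k,r$. We write $[n]$ and $\langle n\rangle$ for the quotient and remainder of $n$ on division by $k+r$, and $[n]_k$ and $\langle n\rangle_k$ for those on division by $k$. The $k$-Pochhammer symbol $(y)_i$ is recalled in Definition \ref{def:poch}.

\begin{theorem}[{\cite[Theorem 1.1]{WY}}]\label{thm:main}
Fix $g\geq0$ and $N\geq1$ with $2g-2+N>0$. For $\mu=(\mu_1,\dots,\mu_N)$, put $s=\frac{2g-2+N+|\mu|}{k+r}$ and $\sigma=2g-2+2N$.
\begin{itemize}
\item If $N>1$, there are polynomials $P_{\langle\mu_1\rangle,\dots,\langle\mu_N\rangle}$, one for each choice of remainders, such that
\[
h^{k,r,\circ}_{g,\mu}=\frac{s!}{|\mathrm{Aut}(\mu)|}\prod_{i=1}^N
\frac{((r+1)\mu_i-k\sigma)_{[\mu_i]-\sigma}}{[\mu_i]!\,((r+1)!)^{[\mu_i]}}\cdot
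P_{\langle\mu_1\rangle,\dots,\langle\mu_N\rangle}([\mu_1],\dots,[\mu_N]).
\]
\item If $N=1$, then $h^{k,r,\circ}_{g,(n)}$ vanishes unless $n\equiv1-2g\pmod{k+r}$ and $r[n]_k\geq2g-1+\langle n\rangle_k$. There is a polynomial $P$ such that, whenever the congruence holds and the inequality is strict,
\[
h^{k,r,\circ}_{g,(n)}=\frac{((r+1)n-2kg)_{s-2g}}{(n-ks)\,((r+1)!)^s}\,P(n).
\]
\end{itemize}
\end{theorem}

\noindent For finitely many values of $\mu_i$, the Pochhammer symbol in the first formula can have a zero denominator. The formula is asserted wherever it is defined. We deduce it from Theorem \ref{thm:cleared}, which holds for every $\mu$ and also shows that $\sigma$ can be lowered to $2g-2+N$ when $N>1$.

We keep the outline of \cite{DKOSS,KLPS,WY}, which builds on the $\mathcal A$-operators of Okounkov and Pandharipande \cite{OP}. One conjugates the bosons, varies one part of $\mu$ at a time with a uniform degree bound, and uses the Heisenberg relations at negative integers. The simplification lies in the two steps that take up most of the proof in \cite{WY}.

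The first step is the study of the iterated commutators. In \cite[Section 3.2]{WY}, this requires a special polynomial basis, Stirling numbers, a recurrence for the coefficients, and a separate argument on the orders of their poles. We solve the defining recursion by a Rodrigues formula (Lemma \ref{lem:rodrigues}), after which the Pochhammer symbols come from differentiating a power of $x$. The formula reflects the known fact that cut-and-join operators of this type are formally conjugate to bosons by a diagonal operator; see for example \cite{A}.

The second step is the passage to connected numbers. In \cite[Section 4]{WY}, this requires energy inequalities for products of $N$ operators, residues of operators, and two cancellations over set partitions. We use a single logarithmic derivative instead (Lemma \ref{lem:linear}). Moreover, the scalar terms of the conjugated bosons never have to be computed, even for $N=1$.

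The paper is organized as follows. Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:bosons}, we conjugate the bosons and describe the resulting matrix entries. In Section \ref{sec:qp}, we prove Theorem \ref{thm:main}. The $N$-point formula of \cite{WY} and its application are independent of Theorem \ref{thm:main} and are not discussed here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semi-infinite wedge formalism}

We list the standard facts that will be used; see \cite[Section 2]{KLPS}. Let $\mathcal V_0$ be the charge zero semi-infinite wedge space. It has a basis indexed by partitions and is graded by their size. The vacuum $|0\rangle$ spans the degree zero part, $\langle0|$ is the dual covector, and $\langle\mathcal O\rangle:=\langle0|\mathcal O|0\rangle$.

Let $E_{a,b}$, for $a,b\in\mathbb Z+\frac12$, be the normally ordered matrix units acting on $\mathcal V_0$. The operator $E_{a,b}$ has degree $a-b$, and
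\begin{equation}\label{eq:vac}
\langle0|E_{a,b}=0\quad\text{and}\quad E_{b,a}|0\rangle=0\qquad\text{unless } a<0<b.
\end{equation}
For $e\in\mathbb Z$ and a polynomial $f(x)$, define
\[
T_e(f):=\sum_{l\in\mathbb Z+\frac12}f\Big(l-\frac k2\Big)E_{l+e,l}.
\]
These operators satisfy
\begin{equation}\label{eq:comm}
[T_{e'}(\tilde f),T_e(f)]=T_{e+e'}\big(\tilde f(x+e)f(x)-\tilde f(x)f(x+e')\big)+\text{scalar},
\end{equation}
where the scalar is zero unless $e+e'=0$. Put $r':=r+1$ and
\[
\alpha_n:=T_{-n}(1)\quad(n\neq0),\qquad K:=T_{-k}(x^{r'}).
\]
Then $[\alpha_m,\alpha_n]=m\delta_{m+n,0}$. The operators $\alpha_1$ and $K$ lower the degree, so they annihilate $|0\rangle$.

\subsection{Leaky completed Hurwitz numbers}

For a partition $\mu$ of length $N$, put $\mathfrak z(\mu)=|\mathrm{Aut}(\mu)|\prod_i\mu_i$ and
\begin{equation}\label{eq:param}
\tau=2g-2+N,\qquad s=\frac{\tau+|\mu|}{k+r},\qquad d=|\mu|-ks=rs-\tau.
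\end{equation}
We start from the same operator description as \cite[Section 2.2]{WY}; see \cite{AKL,CMR,HK} for its origin and for the equivalent count of tropical covers. The possibly disconnected single $k$-leaky $(r+1)$-completed Hurwitz number is
\begin{equation}\label{eq:def}
h^{k,r}_{g,\mu}=\frac{\langle\alpha_1^dK^s\alpha_{-\mu_1}\cdots\alpha_{-\mu_N}\rangle}{d!\,\mathfrak z(\mu)\,(r'!)^s}
\end{equation}
if $s,d\in\mathbb Z_{\geq0}$, and is zero otherwise. The connected numbers $h^{k,r,\circ}_{g,\mu}$ are the corresponding coefficients of the logarithm of $\sum_{g,\mu}\frac{\hbar^s}{s!}h^{k,r}_{g,\mu}\prod_i\mu_it_{\mu_i}$.

It is convenient to grade this series by $\tau$ rather than by $s$. The substitution $\hbar\mapsto r'!\,\eps^{k+r}$, $t_n\mapsto\eps^{-n}t_n$ turns it into
\[
Z:=\langle U\Gamma\rangle,\qquad\text{where}\quad U:=e^{\alpha_1/\eps}e^{\eps^rK},\qquad\Gamma:=\exp\Big(\sum_{n\geq1}t_n\alpha_{-n}\Big).
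\]
The operator $U$ is invertible on $\mathcal V_0[\eps^{\pm1}]$ and fixes $|0\rangle$. We define a symmetric function of $N$ positive integers by
\[
W_g(\mu_1,\dots,\mu_N):=[\eps^\tau]\,\frac{\partial^N\log Z}{\partial t_{\mu_1}\cdots\partial t_{\mu_N}}\Big|_{\mathbf t=0},
\]
where $[\eps^\tau]$ extracts a coefficient. Thus, when $s$ is an integer,
\begin{equation}\label{eq:hW}
h^{k,r,\circ}_{g,\mu}=\frac{s!}{\mathfrak z(\mu)\,(r'!)^s}\,W_g(\mu).
\end{equation}

\begin{definition}\label{def:poch}
For $i\geq0$, the $k$-Pochhammer symbols are
\[
(y)_i:=\prod_{j=0}^{i-1}(y-jk),\qquad(y)_{-i}:=\prod_{j=1}^{i}(y+jk)^{-1}.
\]
\end{definition}
\noindent For all integers $a,b$, we have the identity of rational functions
\begin{equation}\label{eq:split}
(y)_{a+b}=(y)_a\,(y-ka)_b.
\end{equation}

\section{Conjugated bosons and their matrix entries}\label{sec:bosons}

In this section we compute $U\alpha_{-n}U^{-1}$ up to a scalar. The integer $n$ may have either sign.

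\subsection{The conjugation}

Write $\nabla_qf(x):=f(x)-f(x-q)$ and $\nabla:=\nabla_1$. Up to normalization and a shift of the variable, the following polynomials are those of \cite[Definition 3.1]{WY}.

\begin{definition}
For $i\geq0$, define $F_n^{(i)}(x)\in\mathbb Z[n,x]$ by $F_n^{(0)}=1$ and
\begin{equation}\label{eq:rec}
F_n^{(i+1)}(x)=(x+n-ki)^{r'}F_n^{(i)}(x)-x^{r'}F_n^{(i)}(x-k).
\end{equation}
\end{definition}

\noindent For $n\neq0$ and $i,d\geq0$, repeated use of \eqref{eq:comm} gives
\begin{equation}\label{eq:ad}
\ad_{\alpha_1}^d\ad_K^i(\alpha_{-n})=T_{n-ki-d}\big(\nabla^dF_n^{(i)}\big)+\text{scalar},
\end{equation}
where the scalar is zero unless $n=ki+d$. The recursion \eqref{eq:rec} is solved by a Rodrigues formula.

\begin{lemma}\label{lem:rodrigues}
Let $\Phi_p(x):=\prod_{j=1}^p(x+jk)^{r'}$. For integers $p\geq i\geq0$, we have
\begin{equation}\label{eq:rodrigues}
\Phi_{p-i}\cdot F_{kp}^{(i)}=\nabla_k^i\,\Phi_p.
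\end{equation}
Consequently, $F_n^{(i)}$ has degree at most $ri$ in $x$ for every $n$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. For $i<p$, we have
\[
\Phi_{p-i}(x)=(x+kp-ki)^{r'}\Phi_{p-i-1}(x),\qquad\Phi_{p-i}(x-k)=x^{r'}\Phi_{p-i-1}(x).
\]
So \eqref{eq:rec} says that $\nabla_k\big(\Phi_{p-i}F_{kp}^{(i)}\big)=\Phi_{p-i-1}F_{kp}^{(i+1)}$, and \eqref{eq:rodrigues} follows by induction.

By \eqref{eq:rodrigues}, the degree of $F_{kp}^{(i)}$ is at most $r'p-i-r'(p-i)=ri$. The coefficients of higher powers of $x$ in $F_n^{(i)}$ are therefore polynomials in $n$ with infinitely many roots, so they vanish.
\end{proof}

For $i,j\geq0$, put
\[
G_j(n,i;x):=\begin{cases}\dfrac{\nabla^{ri-j}F_n^{(i)}(x)}{(ri-j)!},&j\leq ri,\\[6pt]0,&j>ri,\end{cases}
\]
and define
\begin{equation}\label{eq:A}
\mathcal A_j(n):=\sum_{i\geq0}\frac1{i!}\,T_{n+j-(k+r)i}\big(G_j(n,i;x)\big),\qquad
\mathcal A(n):=\sum_{j\geq0}\eps^j\mathcal A_j(n).
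\end{equation}

\begin{proposition}\label{prop:conj}
For $n\neq0$, the operator $\mathcal A(n)$ preserves $\mathcal V_0[\eps]$, and
\[
U\alpha_{-n}U^{-1}=\mathcal A(n)+\gamma_n
\]
for some scalar $\gamma_n\in\mathbb C[\eps^{\pm1}]$.
\end{proposition}

\begin{proof}
We have
\[
U\alpha_{-n}U^{-1}=\sum_{i,d\geq0}\frac{\eps^{ri-d}}{i!\,d!}\ad_{\alpha_1}^d\ad_K^i(\alpha_{-n}).
\]
The summand has degree $n-ki-d$, so only finitely many summands act nontrivially on a given vector. Now insert \eqref{eq:ad} and set $j=ri-d$. By Lemma \ref{lem:rodrigues}, $\nabla^dF_n^{(i)}=0$ when $j<0$.
\end{proof}

\subsection{Dependence on the parameters $n$ and $i$}

We need two elementary expansions. First, let $\partial=d/dx$. On polynomials we have $\nabla_q=1-e^{-q\partial}$, so
\begin{equation}\label{eq:beta}
\nabla_q^i=\sum_{c\geq0}\beta_c(i)\,(q\partial)^{i+c},\qquad\text{where}\quad
\beta_c(i):=[u^c]\Big(\frac{1-e^{-u}}u\Big)^i\in\mathbb Q[i].
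\end{equation}
Second, the coefficient of $u^b$ in $\log\prod_{j=1}^p(1+jku)^{r'}$ is a constant multiple of $1^b+\dots+p^b$, which is a polynomial in $p$ divisible by $p$. Exponentiating, we get
\begin{equation}\label{eq:phi}
\Phi_p(x)=\sum_{a\geq0}\varphi_a(p)\,x^{r'p-a},\qquad\text{where}\quad\varphi_0=1\ \text{ and }\ \varphi_a\in p\,\mathbb Q[p]\ \text{ for }a>0.
\end{equation}

Write $F_n^{(i)}(x)=\sum_{a\geq0}f_a(n,i)\,x^{ri-a}$, with $f_a(n,i)=0$ for $a>ri$.

\begin{proposition}\label{prop:f}
Let $\delta\geq1$ and $0\leq a\leq\delta$ be integers. There is a polynomial $\pi_a\in\mathbb Q[n,i]$ such that
\[
(r'n)_\delta\,f_a(n,i)=n\,(r'n)_i\,\pi_a(n,i)\qquad\text{for all }n\in\mathbb Z,\ i\in\mathbb Z_{\geq0}.
\]
\end{proposition}

\begin{proof}
Take $n=kp$ with $p$ large, and compare the coefficients of $x^{r'p-i-a}$ in \eqref{eq:rodrigues}. Using \eqref{eq:beta}, \eqref{eq:phi} and $(k\partial)^cx^m=(km)_c\,x^{m-c}$, we obtain
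\begin{equation}\label{eq:triangular}
\sum_{b=0}^a\varphi_{a-b}\Big(\frac nk-i\Big)f_b(n,i)
=\sum_{b=0}^a\varphi_b\Big(\frac nk\Big)\beta_{a-b}(i)\,(r'n-kb)_{i+a-b}.
\end{equation}
For fixed $i$ and $a$, both sides are polynomials in $n$. Hence \eqref{eq:triangular} holds for all $n$.

Multiply \eqref{eq:triangular} by $(r'n)_\delta$. By \eqref{eq:split},
\[
(r'n)_\delta\,(r'n-kb)_{i+a-b}=(r'n)_i\,(r'n-ki)_a\,(r'n-kb)_{\delta-b}.
\]
The polynomial $\varphi_b(n/k)\,(r'n-kb)_{\delta-b}$ is divisible by $n$, through its first factor if $b>0$ and through its second if $b=0$. So the right hand side becomes $n\,(r'n)_i$ times a polynomial in $n$ and $i$. On the left hand side, $f_a$ has coefficient $1$, and $f_0,\dots,f_{a-1}$ have coefficients in $\mathbb Q[n,i]$. Induction on $a$ finishes the proof.
\end{proof}

The passage from $F$ to $G$ is the finite difference computation of \cite[Section 4]{KLPS}, which we include for completeness.

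\begin{corollary}\label{cor:G}
Let $\delta\geq1$ and $0\leq j\leq\delta$ be integers. There is a polynomial $\Pi_j\in\mathbb Q[n,i,x]$ such that
\[
(r'n)_\delta\,G_j(n,i;x)=n\,(r'n)_i\,\Pi_j(n,i,x)\qquad\text{for all }n\in\mathbb Z,\ i\in\mathbb Z_{\geq0}.
\]
\end{corollary}

\begin{proof}
For $j\leq ri$, formula \eqref{eq:beta} gives
\[
G_j(n,i;x)=\sum_{a=0}^jf_a(n,i)\binom{ri-a}{j-a}\sum_{c=0}^{j-a}\beta_c(ri-j)\,\partial^cx^{j-a}.
\]
Read the binomial coefficient as a polynomial in $i$. Then the identity also holds for $j>ri$, since the binomial coefficient vanishes if $a\leq ri$, and $f_a(n,i)$ vanishes if $a>ri$. Now apply Proposition \ref{prop:f}.
\end{proof}

\section{Quasi-polynomiality of the connected numbers}\label{sec:qp}

In this section we deduce Theorem \ref{thm:main} from Corollary \ref{cor:G}. We fix $g$ and $N$ with $\tau=2g-2+N>0$.

\subsection{Reduction to one $\mathcal A$-operator}

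\begin{lemma}\label{lem:linear}
Let $N>1$ and fix positive integers $\mu_2,\dots,\mu_N$. There are vectors $v_0,\dots,v_\tau\in\mathcal V_0$, independent of $n$, such that
\[
L(n):=\sum_{j=0}^\tau\langle0|\mathcal A_j(n)|v_j\rangle=
\begin{cases}W_g(n,\mu_2,\dots,\mu_N),&n>0,\\0,&n<0.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $v:=Z^{-1}U\Gamma|0\rangle$, so that $\langle0|v\rangle=1$. Since $U$ fixes the vacuum, Proposition \ref{prop:conj} gives
\[
U\Gamma|0\rangle=e^{\sum_{n\geq1}\gamma_nt_n}\,w,\qquad\text{where}\quad
w:=\exp\Big(\sum_{n\geq1}t_n\mathcal A(n)\Big)|0\rangle\in\mathcal V_0[\eps][\![\mathbf t]\!].
\]
Hence $v=w/\langle0|w\rangle$. The denominator equals $1$ at $\mathbf t=0$, so $v\in\mathcal V_0[\eps][\![\mathbf t]\!]$. In particular, $v$ contains no negative powers of $\eps$.

For $n\neq0$, we have
\[
\gamma_n+\langle0|\mathcal A(n)|v\rangle=\frac{\langle U\alpha_{-n}\Gamma\rangle}{Z}=
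\begin{cases}\partial_{t_n}\log Z,&n>0,\\|n|\,t_{|n|},&n<0,\end{cases}
\]
because $\alpha_{-m}\Gamma=\partial_{t_m}\Gamma$ and $\alpha_m\Gamma|0\rangle=mt_m\Gamma|0\rangle$ for $m>0$. Apply $\partial_{t_{\mu_2}}\cdots\partial_{t_{\mu_N}}$, set $\mathbf t=0$, and take the coefficient of $\eps^\tau$. The term $\gamma_n$ disappears since $N>1$, and the term $|n|t_{|n|}$ disappears since $\tau>0$. This proves the lemma with $v_j=[\eps^{\tau-j}]\,\partial_{t_{\mu_2}}\cdots\partial_{t_{\mu_N}}v\,|_{\mathbf t=0}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:cleared}
Let $N>1$. For each choice of remainders $\langle\mu_1\rangle,\dots,\langle\mu_N\rangle$, the function
\begin{equation}\label{eq:R}
R(\mu):=W_g(\mu)\prod_{i=1}^N\frac{[\mu_i]!\,(r'\mu_i)_\tau}{\mu_i\,(r'\mu_i)_{[\mu_i]}}
\end{equation}
is a polynomial in $[\mu_1],\dots,[\mu_N]$.
\end{theorem}

\noindent Since $(r'n)_{[n]}>0$ for $n>0$, the function $R$ is defined on all $N$-tuples of positive integers.

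\begin{proof}
Let $\Pi_0,\dots,\Pi_\tau$ be given by Corollary \ref{cor:G} with $\delta=\tau$, and let $D$ bound their total degrees. The number $D$ depends only on $k,r,\tau$. It suffices to show that $R$ is a polynomial of degree at most $D$ in $[\mu_1]$ when $\rho=\langle\mu_1\rangle$ and $\mu_2,\dots,\mu_N$ are fixed. Indeed, the same then holds for each $[\mu_i]$ by symmetry, and Lagrange interpolation at the nodes $1,\dots,D+1$, in one variable after another, expresses $R$ as a polynomial.

Let $n=(k+r)m+\rho\neq0$ with $m\in\mathbb Z$, and let $L(n)$ be as in Lemma \ref{lem:linear}. In \eqref{eq:A}, write $i=m+a$. The corresponding term of $\mathcal A_j(n)$ has degree
\[
e=e(j,a)=\rho+j-(k+r)a,
\]
which does not depend on $m$. By \eqref{eq:vac}, it contributes to $L(n)$ only if $e<0$ and $v_j$ has a component of degree $-e$. This forces $1\leq a\leq M$ for some $M$ independent of $m$. Corollary \ref{cor:G} now gives
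\begin{equation}\label{eq:L}
(r'n)_\tau\,L(n)=n\sum_{\substack{1\leq a\leq M\\m+a\geq0}}\frac{(r'n)_{m+a}}{(m+a)!}\,Q_a(m),
\end{equation}
where
\[
Q_a(m):=\sum_{j=0}^\tau\ \sum_{\substack{l\in\mathbb Z+\frac12\\0<l<-e(j,a)}}
\Pi_j\Big(n,m+a,l-\frac k2\Big)\,\langle0|E_{l+e(j,a),\,l}|v_j\rangle
\]
is a polynomial in $m$ of degree at most $D$.

To put \eqref{eq:L} over a common denominator, define
\[
Q(m):=\sum_{a=1}^MQ_a(m)\,(r'n-km)_a\prod_{b=a+1}^M(m+b).
\]
This is a polynomial in $m$ of degree at most $D+M$. For an integer $m\geq-M$, the last product equals $(m+M)!/(m+a)!$ if $m+a\geq0$, and equals zero otherwise.

If $-M\leq m\leq-1$, then $(r'n-km)_a=(r'n-km)_{-m}\,(r'n)_{m+a}$ whenever $m+a\geq0$. So \eqref{eq:L} gives
\[
n\,Q(m)=(m+M)!\,(r'n-km)_{-m}\,(r'n)_\tau\,L(n).
\]
Here $n<0$, so $L(n)=0$ and therefore $Q(m)=0$. It follows that
\[
Q(m)=(m+1)\cdots(m+M)\,\widetilde Q(m)
\]
for a polynomial $\widetilde Q$ of degree at most $D$.

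If $m\geq0$, then $(r'n)_{m+a}=(r'n)_m\,(r'n-km)_a$. So \eqref{eq:L} gives
\[
(r'n)_\tau\,W_g(n,\mu_2,\dots,\mu_N)=\frac{n\,(r'n)_m}{(m+M)!}\,Q(m)=\frac{n\,(r'n)_m}{m!}\,\widetilde Q(m).
\]
Thus $R(n,\mu_2,\dots,\mu_N)$ is a constant multiple of $\widetilde Q(m)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N>1$ and fix the remainders. Then $s_0:=s-\sum_i[\mu_i]$ is a constant. If it is not an integer, the Hurwitz numbers vanish and we take $P=0$. Otherwise, put
\[
P_{\langle\mu_1\rangle,\dots,\langle\mu_N\rangle}:=(r'!)^{-s_0}\,R(\mu)\prod_{i=1}^N(r'\mu_i-k\tau)_N.
\]
This is a polynomial in the $[\mu_i]$ by Theorem \ref{thm:cleared}. Since $\sigma=\tau+N$, identity \eqref{eq:split} gives
\[
(r'\mu_i)_{[\mu_i]}=(r'\mu_i)_\tau\,(r'\mu_i-k\tau)_N\,(r'\mu_i-k\sigma)_{[\mu_i]-\sigma}
\]
whenever the last symbol is defined. The left hand side is nonzero, so all three factors are nonzero. Substituting this into \eqref{eq:R} and using \eqref{eq:hW}, we obtain the first formula.

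Now let $N=1$, so that $g\geq1$ and $h^{k,r,\circ}_{g,(n)}=h^{k,r}_{g,(n)}$. This number vanishes unless $s\in\mathbb Z$ and $d=n-ks\geq0$, that is, unless $s$ is an integer with $s\leq[n]_k$. These are the two stated conditions, because
\[
(k+r)s=2g-1+n,\qquad(k+r)([n]_k-s)=r[n]_k-(2g-1+\langle n\rangle_k).
\]
If the inequality is strict, then $d\geq1$. Since $\alpha_1$ and $K$ annihilate the vacuum, equations \eqref{eq:ad} and \eqref{eq:vac} give
\[
\langle\alpha_1^dK^s\alpha_{-n}\rangle
=\big\langle\alpha_1\ad_{\alpha_1}^{d-1}\ad_K^s(\alpha_{-n})\big\rangle
=\big\langle\alpha_1T_1(\nabla^{d-1}F_n^{(s)})\big\rangle
=\big(\nabla^{d-1}F_n^{(s)}\big)\Big(-\frac{k+1}2\Big).
\]
By \eqref{eq:param}, $d-1=rs-2g$. Also, $n>ks$ is equivalent to $rn>k(2g-1)$, so $(r'n)_{2g}\neq0$. Hence \eqref{eq:def} and Corollary \ref{cor:G} with $\delta=j=2g$ yield
\[
h^{k,r,\circ}_{g,(n)}=\frac{G_{2g}\big(n,s;-\frac{k+1}2\big)}{n\,d\,(r'!)^s}
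=\frac{(r'n-2kg)_{s-2g}}{(n-ks)\,(r'!)^s}\;\Pi_{2g}\Big(n,\frac{2g-1+n}{k+r},-\frac{k+1}2\Big).
\]
The last factor is a polynomial in $n$, which completes the proof.
\end{proof}

\begin{remark}
The one-part argument uses only $n>ks$. The same formula, with the same polynomial, therefore also holds in the boundary case $r[n]_k=2g-1+\langle n\rangle_k$, provided that $k$ does not divide $n$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AKL}
D.~Accadia, M.~Karev and D.~Lewa\'nski.
\newblock Completed cycles leaky Hurwitz numbers.
\newblock arXiv:2502.00860, 2025.

\bibitem{A}
A.~Alexandrov.
\newblock Matrix models for the nested hypergeometric tau-functions.
\newblock arXiv:2304.03051, 2023.

\bibitem{CMR}
R.~Cavalieri, H.~Markwig and D.~Ranganathan.
\newblock Pluricanonical cycles and tropical covers.
\newblock {\em Trans. Amer. Math. Soc.}, 378, 2025.

\bibitem{DKOSS}
P.~Dunin-Barkowski, M.~Kazarian, N.~Orantin, S.~Shadrin and L.~Spitz.
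\newblock Polynomiality of Hurwitz numbers, Bouchard--Mari\~no conjecture, and a new proof of the ELSV formula.
\newblock {\em Adv. Math.}, 279:67--103, 2015.

\bibitem{ELSV}
T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein.
\newblock Hurwitz numbers and intersections on moduli spaces of curves.
\newblock {\em Invent. Math.}, 146:297--327, 2001.

\bibitem{HK}
M.~A.~Hahn and R.~Kramer.
\newblock Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers.
\newblock arXiv:2603.06094, second version, 2026.

\bibitem{KLPS}
R.~Kramer, D.~Lewa\'nski, A.~Popolitov and S.~Shadrin.
\newblock Towards an orbifold generalization of Zvonkine's $r$-ELSV formula.
\newblock {\em Trans. Amer. Math. Soc.}, 372:4447--4469, 2019. arXiv:1703.06725.

\bibitem{OP}
A.~Okounkov and R.~Pandharipande.
\newblock The equivariant Gromov--Witten theory of $\mathbf P^1$.
\newblock {\em Ann. of Math.}, 163:561--605, 2006.

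\bibitem{WY}
C.~Wang and C.~Yang.
\newblock Quasi-polynomiality and $N$-point functions of single connected leaky completed Hurwitz numbers.
\newblock arXiv:2608.27109, 2026.

\end{thebibliography}

\end{document}
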